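\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Ternary Diophantine equations and iterates of $x^2+c$]%
      {An application of ternary Diophantine equations \\ to the iterates of $x^2 + c$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $c \in \Q$ and $f_c(x) = x^2 + c$. It is expected that all iterates $f_c^{\circ n}$
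  are irreducible over~$\Q$ as soon as $f_c^{\circ 2}$ is. Stoll has proved this for $n \le 6$,
  and for $n \le 10$ under the Generalized Riemann Hypothesis.

  We prove it for all~$n$, unless the numerator of~$c$ is, up to sign, a $128$th power
  and the denominator is divisible by~$256$. For the remaining~$c$, we show that
  the first reducible iterate, if there is one, has prime index, and that there are only
  $O_\eps(T^\eps)$ counterexamples of height at most~$T$. These results are unconditional.
  We also show that there is no counterexample at all
  if the $abc$ inequality holds with exponent~$5$ and constant~$1$.
\end{abstract}

\maketitle

%=============================================================================

\section{Introduction}

For $c \in \Q$, let $f_c^{\circ n}$ be the $n$th iterate of $f_c(x) = x^2 + c$.
We study factorizations
\begin{equation} \label{E:split}
  f_c^{\circ n}(x) = g(x)\,g(-x) \qquad\text{with $g \in \Q[x]$ monic,}
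\end{equation}
and we show that they give rise to solutions of ternary Diophantine equations with large exponents.
We call the pair $(c,n)$ \emph{exceptional} if $c \in \Q \setminus \{0,-1\}$, $n \ge 3$,
and a factorization~\eqref{E:split} exists. Such pairs govern the irreducibility
(always over~$\Q$) of the iterates, by the following well-known fact;
compare~\cite[Proposition~2.6]{JB}.

\begin{Lemma} \label{L:split}
  Let $n \ge 3$. If $f_c^{\circ(n-1)}$ is irreducible and $f_c^{\circ n}$ is reducible,
  then $(c,n)$ is exceptional.
\end{Lemma}

\begin{proof}
  Since $f_c$ is irreducible, $c \neq 0, -1$. If $\alpha$ is a root of~$f_c^{\circ n}$,
  then $\Q(\alpha)$ contains the root~$f_c(\alpha)$ of~$f_c^{\circ(n-1)}$. So $f_c^{\circ n}$
  is a product of two monic irreducible polynomials of even degree~$2^{n-1}$. Let $g$ be one of them.
  If $g(-x) = g(x)$, then $g = G \circ f_c$, where $G \in \Q[x]$ has degree~$2^{n-2}$
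  and vanishes at a root of~$f_c^{\circ(n-1)}$. This is impossible, so $g(-x)$ is the other factor.
\end{proof}

We say that $c \in \Q$ is a \emph{counterexample} if $f_c^{\circ 2}$ is irreducible,
but some higher iterate is not. It is expected that there are no counterexamples;
for $1/c \in \Z$, this is~\cite[Conjecture~1.8]{DHJMSS}. Stoll~\cite[Theorem~1.2]{Stoll2019}
shows that $f_c^{\circ 6}$ is irreducible whenever $f_c^{\circ 2}$ is, and he reaches
$f_c^{\circ 10}$ under the Generalized Riemann Hypothesis~(GRH).
Our main result deals with all iterates at once. We write $\omega(m)$ for the number and
$\rad(m)$ for the product of the distinct prime divisors of~$m$.

\begin{Theorem} \label{T:main}
  Let $c = a/b$ with coprime integers $a$ and~$b > 0$, and assume that $f_c^{\circ 2}$
  is irreducible. Then either all iterates of~$f_c$ are irreducible, or else the
  smallest~$n$ such that $f_c^{\circ n}$ is reducible has all of the following properties.
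  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{4pt}
    \item \label{M:prime} $n$ is a prime number, and $n \ge 7$.
    \item \label{M:num} $|a| = w^{2^n}$ for a positive integer~$w$ all of whose prime
          divisors are $\equiv \pm 1 \bmod 2^n$.
    \item \label{M:den} $2^{n+1}$ divides~$b$.
    \item \label{M:runge} $n \le \kappa \log(\omega(b) + 1)$, where $\kappa$ is an effective
          absolute constant.
    \item \label{M:abc} There are coprime positive integers $X + Y = Z$ with
          $Z > \rad(XYZ)^{(2^{n-3}-1)/3}$.
  \end{enumerate}
\end{Theorem}

\begin{Corollary} \label{C:main} \strut
  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{4pt}
    \item \label{C:1} If $f_c^{\circ 2}$ is irreducible, then so is every iterate of~$f_c$,
          except possibly when $|a|$ is a $128$th power and $256 \mid b$.
          There is no exception with $1 < |a| \le 10^{269}$.
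    \item \label{C:2} For every $c \in \Q$ and every composite~$n$, if $f_c^{\circ(n-1)}$ is
          irreducible, then so is~$f_c^{\circ n}$.
    \item \label{C:3} For every $\eps > 0$, there are $O_\eps(T^\eps)$ counterexamples
          with $\max\{|a|,b\} \le T$. For every~$k$, there are only finitely many
          with $\omega(b) \le k$.
    \item \label{C:4} Assume that $Z \le \rad(XYZ)^K$ for all coprime positive integers $X + Y = Z$,
          with some constant~$K$. Then there are only finitely many counterexamples.
          There are none if $K \le 5$, and under GRH, there are none if $K \le 85$.
  \end{enumerate}
\end{Corollary}

For comparison, the largest known value of $\log Z/\log \rad(XYZ)$ is about~$1.63$.
We do not obtain the full conjecture unconditionally; see Remark~\ref{R:open}.

Earlier work rests mainly on the numbers $A_n = f_c^{\circ n}(0)$.
Setting $x = 0$ in~\eqref{E:split} shows that $A_n$ is a square when $(c,n)$ is exceptional;
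compare~\cite[Lemma~1.2]{Stoll1992}. We will use the following result on these numbers,
which is obtained by determining the rational points on several hyperelliptic curves.

\begin{Theorem}[Stoll {\cite[end of Section~3]{Stoll2019}}] \label{T:stoll}
  Let $c \in \Q \setminus \{0,-1\}$. Then $A_n$ is not a square if $n$ is a positive multiple
  of $3$, $4$ or~$5$. Under GRH, the same is true for odd multiples of~$7$.
\end{Theorem}

So $n \ge 7$ in every exceptional pair, and the first new case of
Corollary~\ref{C:main}\,\eqref{C:2} is $n = 14$. It is also known that no~$A_n$ with $n \ge 2$
is a square if $|a|$ is not a square, or if $a + 2b$ has a prime divisor $\equiv \pm 3 \bmod 8$;
see the criteria (Z1) and~(Z2) in~\cite{Stoll2026}. Parts \eqref{M:num} and~\eqref{M:den}
of Theorem~\ref{T:main} come from the same primes, but they use the action of
inertia and Frobenius on all roots of~$f_c^{\circ n}$ in place of a quadratic character.
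(See~\cite{AHPW} for a general study of these local actions.)
For $c = 1/b$, DeMark, Hindes, Jones, Misplon, Stoll and Stoneman exclude
counterexamples when $b$ is odd or $b \le 10^{1000}$, among other cases, and they prove
that $n \le \frac12 \log_2 b + O(1)$; see~\cite[Theorems 1.3 and~1.4]{DHJMSS}.
Part~\eqref{M:runge} improves this bound to $O(\log\log b)$, for all numerators.
The $abc$ conjecture has been applied to the irreducibility of the iterates of $x^d + 1/b$
for $d \ge 3$ in~\cite{LSS}, and to preperiodic points in~\cite{Looper}.

The observation behind part~\eqref{M:prime} is that \eqref{E:split} carries much more information
than its constant term. If $\ell$ is an odd prime divisor of~$n$, then it forces the numerator
of~$A_\ell$ to be a $2^{n/\ell}$th power. For composite~$n$ this is at least a fourth power, and
the relation $A_\ell = A_{\ell-1}^2 + c$ turns into a generalized Fermat equation of
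signature $(\ell,\ell,2)$ that has been solved by the modular method.

We derive the local conditions in Section~\ref{S:local} and apply them to composite~$n$
in Section~\ref{S:fermat}. Section~\ref{S:runge} contains the bound in terms of~$\omega(b)$,
and Section~\ref{S:further} the construction of the $abc$ triple and the proof of the corollary.

%=============================================================================

\section{Local conditions on exceptional pairs} \label{S:local}

By Lemma~\ref{L:split}, it suffices to prove \eqref{M:prime}--\eqref{M:abc} for exceptional pairs.
From now on, we fix an exceptional pair $(c,n)$ with $c = a/b$ as above, and we write $f = f_c$.
Recall that $n \ge 7$. For $k \ge 1$ we have
\begin{equation} \label{E:N}
  A_k = \frac{a N_k}{b^{2^{k-1}}} \,, \qquad\text{where}\quad
  N_1 = 1 \quad\text{and}\quad N_{k+1} = a N_k^2 + b^{2^k - 1} \,.
\end{equation}
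By induction, $N_k$ is coprime to~$ab$. So $A_k = 0$ would force $c = \pm 1$;
but $c \neq -1$, and $A_k > 0$ when $c = 1$. Hence no~$A_k$ vanishes, and
by the chain rule, all iterates of~$f$ are separable.

\begin{Lemma} \label{L:gamma} \strut
  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{4pt}
    \item \label{G:1} No root~$\alpha$ of~$f^{\circ n}$ is conjugate to~$-\alpha$ over~$\Q$.
    \item \label{G:2} Let $0 \le k \le n-2$. We can attach to each root~$\beta$ of~$f^{\circ k}$ an
          algebraic number $\gamma_\beta \neq 0$ in such a way that
          \[ \gamma_\beta^2 = A_{n-k} - \beta \qquad\text{and}\qquad
             \sigma(\gamma_\beta) = \gamma_{\sigma(\beta)} \quad\text{for all $\sigma \in \Gal(\bar\Q/\Q)$.}
          \]
    \item \label{G:3} $A_j > 0$ for $2 \le j \le n$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Part~\eqref{G:1} holds because $g(x)$ and~$g(-x)$ are coprime.
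  For~\eqref{G:2}, note that
  \[ f^{\circ(n-k)}(x) - \beta = \prod_\alpha (x^2 - \alpha^2) \,, \]
  where $\alpha$ runs through the roots of~$g$ with $f^{\circ(n-k)}(\alpha) = \beta$.
  Their number~$2^{n-k-1}$ is even, so we can take $\gamma_\beta = \prod_\alpha \alpha$.

  Part~\eqref{G:3} is clear for $c > 0$. If $c < 0$, then $\beta_0 = 0$ and
  $\beta_{k+1} = \sqrt{\beta_k - c}$ define real roots $\beta_k \ge 0$ of~$f^{\circ k}$.
  By~\eqref{G:2}, $\gamma_{\beta_k}$ is real, and so $A_{n-k} = \beta_k + \gamma_{\beta_k}^2 > 0$.
\end{proof}

The case $k = 1$ of~\eqref{G:2} is essentially the refined criterion
of~\cite[Theorem~2.3]{Jones2012} that is used in~\cite{DHJMSS}.

For a prime~$p$, let $v_p$ be the valuation on~$\bar\Q_p$ with $v_p(p) = 1$,
and let $\fm$ be the set of elements of positive valuation.

\begin{Lemma} \label{L:inertia}
  Let $p \nmid b$ be an odd prime. Assume that $e = v_p(A_k) > 0$, that $k \ge 1$ is minimal
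  with this property, and that $n = kr$ with $r \in \Z$. Then $2^r$ divides~$e$.
\end{Lemma}

\begin{proof}
  Write $\phi(x) = f^{\circ k}(x) = \Phi(x^2)$ with $\Phi \in \Z_p[x]$.
  Then $\Phi(0) = A_k \in \fm$, and $u = \Phi'(0) = 2^{k-1} A_1 \cdots A_{k-1}$ is a unit.
  By Hensel's Lemma, $\Phi$ maps $\fm$ bijectively onto itself.
  We write $y \sim y'$ if $y/y' \in 1 + \fm$; then $\phi(\alpha) - A_k \sim u \alpha^2$
  for $0 \neq \alpha \in \fm$.

  Let $R_j$ be the set of roots of~$\phi^{\circ j}$ in~$\fm$; it is nonempty.
  We claim that for $j \ge 1$, the elements of~$R_j$ have valuation~$e/2^j$ and are pairwise
  inequivalent under~$\sim$. We have $R_1 = \{\pm\alpha\}$ with $u\alpha^2 \sim -A_k$,
  so the claim holds for $j = 1$, as $p$ is odd. If $j > 1$ and $\alpha \in R_j$,
  then $v_p(\phi(\alpha)) = e/2^{j-1} < e$ by induction, so
  $\phi(\alpha) \sim \phi(\alpha) - A_k \sim u \alpha^2$. This gives $v_p(\alpha) = e/2^j$.
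  If $\alpha \sim \alpha' \in R_j$, it also gives $\phi(\alpha) \sim \phi(\alpha')$,
  hence $\phi(\alpha) = \phi(\alpha')$. Then $\alpha' = \pm\alpha$, and so $\alpha' = \alpha$.
  This proves the claim.

  The splitting field of~$f^{\circ n}$ over~$\Q_p$ has $2$-power degree and is therefore tamely
  ramified. Let $E$ be its ramification index and $\pi$ a uniformizer. Then
  $\chi(\sigma) = \sigma(\pi)/\pi \bmod \fm$ is a character of order~$E$ of the inertia group.
  For $\alpha \in R_r$ and $\sigma$ in this group,
  \[ \sigma(\alpha)/\alpha \equiv \chi(\sigma)^{E e/2^r} \bmod \fm \,. \]
  If $2^r \nmid e$, then the right hand side is a nontrivial character of a $2$-group,
  so it takes the value~$-1$ at some~$\sigma$. Then $\sigma(\alpha) \sim -\alpha$, and the claim
  gives $\sigma(\alpha) = -\alpha$. This contradicts Lemma~\ref{L:gamma}\,\eqref{G:1}.
\end{proof}

We now turn from inertia to Frobenius.

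\begin{Lemma} \label{L:frob}
  Let $p$ be an odd prime.
  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{4pt}
    \item \label{F:1} If $p \mid a$, then $2^n \mid v_p(a)$ and $p \equiv \pm 1 \bmod 2^n$.
    \item \label{F:2} If $p \mid a + 2b$, then $p \equiv \pm 1 \bmod 2^{n+2}$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  If $m \equiv 1 \bmod 4$, then $v_2(m^2 - 1) = v_2(m - 1) + 1$. Repeated squaring
  shows that for such~$m$,
  \begin{equation} \label{E:power}
    m \not\equiv 1 \bmod 2^j \quad\Longrightarrow\quad
    m^i \equiv 1 + 2^{j-1} \bmod 2^j \quad\text{for some $i \ge 1$.}
  \end{equation}

  (1) Lemma~\ref{L:inertia} with $k = 1$ gives $v_p(c) = 2^n d$ with an integer $d \ge 1$.
  We have $f^{\circ n}(x) \equiv x^{2^n} \bmod c\Z_p[x]$ and $v_p(A_n) = v_p(c)$. So
  $p^{-2^n d} f^{\circ n}(p^d x)$ reduces mod~$p$ to $x^{2^n} - c_0$ with $c_0 \in \F_p^\times$.
  This polynomial is separable, and by Gauss's Lemma it has the form $G(x) G(-x)$ over~$\F_p$.
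  So none of its roots~$\xi$ is conjugate to~$-\xi$ over~$\F_p$.

  Let $m = p$ if $p \equiv 1 \bmod 4$, and $m = p^2$ otherwise.
  Each root is of the form $\xi = \zeta \xi_0$ with $\xi_0 \in \F_p$ and $\zeta$ of order~$2^j$
  for some~$j$. If $\xi \notin \F_m$, then \eqref{E:power} gives $\xi^{m^i} = -\xi$ for some~$i$.
  Hence all roots lie in~$\F_m$. When $m = p$, it follows that $p \equiv 1 \bmod 2^n$.
  Now let $p \equiv 3 \bmod 4$. If $c_0$ had odd order, there would be a root $\xi_0 \in \F_p$,
  and the root $\sqrt{-1}\,\xi_0$ would be conjugate to its negative. So $c_0$ has even order,
  and the order of each root is divisible by~$2^{n+1}$. Thus $2^{n+1} \mid p^2 - 1$,
  which means that $p \equiv -1 \bmod 2^n$.

  (2) Here $f \equiv x^2 - 2 \bmod p$. The reduction of~$f^{\circ n}$ has
  the $2^n$ distinct roots $\zeta + \zeta^{-1}$, where $\zeta \in \bar\F_p$ has order~$2^{n+2}$.
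  Again, none of them is conjugate to its negative. If $p \not\equiv \pm 1 \bmod 2^{n+2}$,
  then \eqref{E:power} with $m = \pm p$ shows that a power of Frobenius sends $\zeta$
  to~$-\zeta^{\pm 1}$, a contradiction.
\end{proof}

At the prime~$2$, the first two levels of Lemma~\ref{L:gamma} are sufficient.

\begin{Lemma} \label{L:two}
  $b$ is even.
\end{Lemma}

\begin{proof}
  Assume that $b$ is odd; then all~$\gamma_\beta$ are integral at~$2$.
  Let $\pm s$ be the roots of~$f$. The rational numbers $S = \gamma_s + \gamma_{-s}$ and
  $\Pi = \gamma_s \gamma_{-s}$ satisfy $S^2 = 2(\Pi + A_{n-1})$ and $\Pi^2 = A_{n-1}^2 + c$.
  So $2$ divides~$S$, hence $\Pi + A_{n-1}$, hence~$c$, in~$\Z_2$.

  Let $e = v_2(c) > 0$, so that $v_2(A_j) = e$ for all $j \ge 1$, and put $t = A_{n-2}$. Consider
  \[ G(x) = \prod_{f^{\circ 2}(\beta) = 0} (x - \gamma_\beta)
          = x^4 + g_1 x^3 + g_2 x^2 + g_3 x + g_4 \in \Q[x] \,.
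  \]
  Then
  \[ G(x) G(-x) = f^{\circ 2}(t - x^2)
                = x^8 - 4 t x^6 + (4 t^2 + 2 A_{n-1}) x^4 - 4 t A_{n-1} x^2 + A_n \,.
  \]
  We have $v_2(\beta) = e/4$ and so $v_2(\gamma_\beta) = e/8$. Choose $\tau \in \bar\Q_2$
  with $\tau^8 = c$. Then the $u_j = g_j/\tau^j$ are integral, and $u_4$ is a unit.
  Comparing the coefficients of $x^6$, $x^2$ and~$x^4$, we find that
  \[ u_1^2 \equiv 2 u_2 \bmod 4\fm \,, \qquad
     u_3^2 \equiv 2 u_2 u_4 \bmod 4\fm \,, \qquad
     u_2^2 \equiv 2 u_1 u_3 - 2 u_4 \bmod 2\fm \,.
  \]
  The first congruence gives $u_1 \in \fm$, so the third gives $v_2(u_2) = \frac12$.
  The first two now show that $v_2(u_1) = v_2(u_3) = \frac34$. So the rational number
  $g_1 g_3/g_4 = u_1 u_3/u_4$ has valuation~$\frac32$, which is impossible.
\end{proof}

This gives parts \eqref{M:num} and~\eqref{M:den} of Theorem~\ref{T:main}.

\begin{Proposition} \label{P:local}
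  We have $|a| = w^{2^n}$, where all prime divisors of~$w$ are $\equiv \pm 1 \bmod 2^n$,
  and $2^{n+1}$ divides~$b$.
\end{Proposition}

\begin{proof}
  By Lemma~\ref{L:two}, $a$ is odd, so the first statement is Lemma~\ref{L:frob}\,\eqref{F:1}.
  It implies that $a \equiv \pm 1 \bmod 2^{n+2}$. By Lemma~\ref{L:frob}\,\eqref{F:2},
  the odd number $a + 2b$ is also $\equiv \pm 1 \bmod 2^{n+2}$. The two signs agree,
  since $4 \mid 2b$. Hence $2^{n+2} \mid 2b$.
\end{proof}

%=============================================================================

\section{An application of generalized Fermat equations} \label{S:fermat}

We now combine the local information. For $a = 1$ and $\ell = n$, the factorization
of~$b$ in the next lemma is already used in~\cite{DHJMSS}.

\begin{Lemma} \label{L:ternary}
  Let $\ell$ be an odd prime divisor of~$n$, let $q = 2^{\ell-1} - 1$, and let $\delta$ be the sign of~$a$.
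  Then $\delta b = b_1 b_2$ with coprime integers $b_1$ and~$b_2$ such that $b_1$ is odd and
  \[ b_1^q + \tfrac14 b_2^q = z^{2^{n/\ell - 1}} \,, \qquad
     b_1^q - \tfrac14 b_2^q = \pm \sqrt{|a|}\, N_{\ell-1}
  \]
  for some positive integer~$z$ coprime to~$b$.
\end{Lemma}

\begin{proof}
  Let $p$ be a prime divisor of~$N_\ell$. Then $p \nmid ab$; in particular, $p$ is odd.
  The point~$0$ is periodic under $f \bmod p$. Its period divides~$\ell$ and is not~$1$, so it is~$\ell$.
  By Lemma~\ref{L:inertia}, $2^{n/\ell}$ divides $v_p(A_\ell) = v_p(N_\ell)$.
  Since $A_\ell > 0$ by Lemma~\ref{L:gamma}\,\eqref{G:3}, we get $N_\ell = \delta y^2$
  with $y = z^{2^{n/\ell-1}}$ and $z > 0$ coprime to~$b$.

  By Proposition~\ref{P:local}, $W = \sqrt{|a|}\,N_{\ell-1}$ is an integer, and \eqref{E:N} reads
  \[ (y - W)(y + W) = (\delta b)^q \,. \]
  Both $y$ and~$W$ are coprime to the even number~$b$. So the two factors on the left have greatest
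  common divisor~$2$, and one of them is $\equiv 2 \bmod 4$. As $q$ is odd, they
  are $2 b_1^q$ and $\frac12 b_2^q$ in some order, with $b_1$ and~$b_2$ as stated.
  Adding and subtracting gives the two equations.
\end{proof}

We need the following result, whose proof uses Frey curves, modularity and level lowering.
See~\cite[Theorem~1.2]{BS} and~\cite{Siksek}, and also~\cite{Ivorra}.

\begin{Theorem}[Bennett--Skinner, Ivorra, Siksek] \label{T:fermat}
  Let $\ell \ge 7$ be a prime and let $2 \le k < \ell$. Then the equation $X^\ell + 2^k Y^\ell = Z^2$
  has no solution in nonzero pairwise coprime integers with $|XY| > 1$.
\end{Theorem}

We deduce part~\eqref{M:prime} of Theorem~\ref{T:main}.

\begin{Proposition} \label{P:prime}
  $n$ is a prime number.
\end{Proposition}

\begin{proof}
  By Theorem~\ref{T:stoll}, $n$ is not divisible by $3$, $4$ or~$5$. So $n$ has a prime
  divisor $\ell \ge 7$. Assume that $n \neq \ell$. Then the right hand side of the first equation
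  in Lemma~\ref{L:ternary} is a square~$Z^2$, with $Z$ coprime to~$b$.
  By Fermat's Little Theorem, $q = \ell j$ with $j \in \Z$, and the equation becomes
  \[ (b_1^j)^\ell + 2^{\ell-2} \bigl(\tfrac12 b_2^j\bigr)^\ell = Z^2 \,. \]
  The integers $b_1^j$, $\frac12 b_2^j$ and~$Z$ are nonzero and pairwise coprime,
  and the second is even, since $2^{n+1} \mid b_2$. This contradicts Theorem~\ref{T:fermat}.
\end{proof}

%=============================================================================

\section{A bound from Runge's method} \label{S:runge}

We write $H(\cdot)$ for the absolute multiplicative Weil height and $h(\cdot)$ for its logarithm,
and we abbreviate $H = H(c) = \max\{|a|, b\}$ and $h = h(c)$.
By Proposition~\ref{P:local}, $H \ge 256$.

\begin{Lemma} \label{L:height}
  $H(A_k) \ge (H/2)^{2^{k-1}}$ for all $k \ge 1$.
\end{Lemma}

\begin{proof}
  The denominator of~$A_k$ is~$b^{2^{k-1}}$, which settles the case $|c| \le 2$.
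  If $|c| > 2$, then by induction $|A_k| \ge |c|$ and $|A_{k+1}| \ge \frac12 A_k^2$.
  So $|A_k| \ge 2 (|c|/2)^{2^{k-1}}$, and the numerator of~$A_k$ is large enough.
\end{proof}

The idea of the next proof is that each place where $A_{n-k}$ is large singles out a system of
signs for the square roots~$\gamma_\beta$. The product formula forces all systems of signs to occur,
so there must be many such places. This is a form of Runge's method; compare~\cite{Bombieri}.

\begin{Proposition} \label{P:runge}
  There is an effective absolute constant $\kappa_0 \ge 1$ with the following property.
  If $L = 2^k$ with $k \ge 1$ and $2^n \ge \kappa_0 L^3 4^L$, then $\omega(b) + 1 > (3/2)^{L/2}$.
\end{Proposition}

\begin{proof}
  All implied constants in this proof are absolute and effective. Note that $k \le n-2$.
  Put $D = L 2^L$ and $z = A_{n-k-1}^{-2}$. By Lemma~\ref{L:height},
  \begin{equation} \label{E:hz}
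    h(z) \ge 2^{n-k-2} h \ge \tfrac14 \kappa_0 D^2 h \,.
  \end{equation}
  Let $R$ be the set of the $L$ roots of~$f^{\circ k}$ and let $\Omega = \Q(R)$.
  For $\beta \in R$, the number $y_\beta = \gamma_\beta/A_{n-k-1}$ lies in~$\Omega^\times$
  and satisfies $y_\beta^2 = 1 - (\beta - c) z$. For $I \subseteq R$, we set
  \[ y_I = \prod_{\beta \in I} y_\beta \,, \qquad
     F_I(x) = \prod_{\beta \in I} \bigl(1 - (\beta - c) x\bigr) \,, \qquad
     \phi_I(x) = \sqrt{F_I(x)} \in 1 + x\Omega[\![x]\!] \,.
  \]
  The numbers $\beta - c$ are distinct, and they are nonzero, since $A_{k+1} \neq 0$.
  So $F_I$ is not a square in~$\Omega(x)$ when $I \neq \emptyset$.

  For a place~$v$ of~$\Omega$, let $|\cdot|_v$ extend the usual absolute value on~$\Q_v$.
  Sums over places will be weighted by $[\Omega_v : \Q_v]/[\Omega : \Q]$. Put
  $\rho_v = C_v \max\{1, |c|_v\}$, where $C_v = 6$ if $v \mid \infty$, $C_v = 4$ if $v \mid 2$,
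  and $C_v = 1$ otherwise. Then $\sum_v \log \rho_v \le 2h$.
  Induction on~$k$ shows that $|\beta|_v \le \max\{1, |c|_v\}$ for finite~$v$ and
  $|\beta|_v \le 2\max\{1, |c|_v\}$ for infinite~$v$. We have $4^j \binom{1/2}{j} \in \Z$
  and $\sum_j |\binom{1/2}{j}| = 2$. So the coefficient of~$x^j$ in~$\phi_I$ has absolute value at most
  \begin{equation} \label{E:coeff}
    \rho_v^j \quad\text{if $v$ is finite,} \qquad 2^L (\rho_v/2)^j \quad\text{if $v$ is infinite.}
  \end{equation}

  Let $\Sigma$ be the set of places with $\rho_v |z|_v < 1$; each of them is infinite or divides~$b$.
  For $v \in \Sigma$, the series~$\phi_I$ converge at~$z$, and there is a unique
  $\eta_v \in \{\pm 1\}^R$ such that
  \[ y_I = \eta_v(I)\,\phi_I(z) \quad\text{in $\Omega_v$ for all~$I$,} \qquad\text{where}\quad
     \eta(I) := \prod_{\beta \in I} \eta(\beta) \,.
  \]
  For $\eta \in \{\pm 1\}^R$ and $I \subseteq R$, we define
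  \[ m(\eta) = \sum_{v \in \Sigma,\ \eta_v = \eta} \log |z|_v^{-1}
     \qquad\text{and}\qquad \hat{m}(I) = \sum_\eta \eta(I)\,m(\eta) \,.
  \]
  Since $|z|_v^{-1} \le \rho_v$ for $v \notin \Sigma$, we have $\hat{m}(\emptyset) \ge h(z) - 2h$.

  We now bound $\hat{m}(I)$ for $I \neq \emptyset$. There are $U, V \in \Omega[x]$ of
  degree~$\le D$ with $V \neq 0$ and
  \[ U - V \phi_I \equiv 0 \bmod x^{2D+1} \,, \]
  since this amounts to $D$ homogeneous linear equations in the $D+1$ coefficients of~$V$.
  By Cramer's rule, we can take the nonzero coefficients of~$V$ to be, up to sign,
  minors of this system. By~\eqref{E:coeff}, the coefficients of $V$, of~$U$ and of
  the nonzero polynomial $U^2 - V^2 F_I$ are then bounded by~$\rho_v^{O(D^2)}$ at every
  place~$v$. (At the infinite places, $\rho_v \ge 6$ absorbs factors such as~$D!$.)
  So the roots of $U^2 - V^2 F_I$ have logarithmic height~$O(D^2 h)$. By~\eqref{E:hz},
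  $z$ is not among them when $\kappa_0$ is large enough. Hence for either sign $\eps = \pm 1$,
  \[ \xi = U(z) - \eps V(z)\,y_I \neq 0 \,. \]
  At every place we have $|\xi|_v \le \rho_v^{O(D^2)} \max\{1, |z|_v\}^{D + L/2}$.
  If $v \in \Sigma$ and $\eta_v(I) = \eps$, then $\xi$ is the value of the series $U - V\phi_I$
  at~$z$, and \eqref{E:coeff} gives $|\xi|_v \le \rho_v^{O(D^2)} |z|_v^{2D}$.
  The product formula therefore yields
  \[ D \bigl(\hat{m}(\emptyset) + \eps\,\hat{m}(I)\bigr) = 2D \sum_{\eta(I) = \eps} m(\eta)
       \le (D + L/2)\,h(z) + O(D^2 h) \,.
  \]
  Using both signs, we obtain $|\hat{m}(I)| \le 2^{-L-1} h(z) + O(Dh)$. By Fourier inversion
  and~\eqref{E:hz},
  \[ 2^L m(\eta) = \sum_{I \subseteq R} \eta(I)\,\hat{m}(I) \ge \tfrac12 h(z) - O(D^2 h) > 0 \]
  for all~$\eta$, when $\kappa_0$ is large enough. So every element of $\{\pm 1\}^R$
  is of the form~$\eta_v$.

  The set~$R$ is the set of leaves of a binary rooted tree of height~$k$, on which $\Gal(\Omega/\Q)$
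  acts by automorphisms. Since $\sigma(y_\beta) = y_{\sigma(\beta)}$, places in~$\Sigma$
  above the same place of~$\Q$ give vectors~$\eta_v$ in the same orbit. So $\omega(b) + 1 \ge o_k$,
  where $o_k$ is the number of orbits of the full automorphism group of the tree on~$\{\pm 1\}^R$.
  We have $o_1 = 3$ and $o_{j+1} = \frac12 o_j (o_j + 1)$, which gives $o_k \ge 2\,(3/2)^{L/2}$.
\end{proof}

To deduce part~\eqref{M:runge} of Theorem~\ref{T:main}, let $L$ be the smallest power of~$2$
with $(3/2)^{L/2} \ge \omega(b) + 1$. Since $\omega(b) \ge 1$, we have
$4 \le L < 10 \log(\omega(b) + 1)$. Proposition~\ref{P:runge} shows that
$2^n < \kappa_0 L^3 4^L$, and so $n = O(L)$, as required.

%=============================================================================

\section{Further consequences} \label{S:further}

The four square roots at the second level lead to another ternary equation, which is
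available also for prime~$n$. The following is part~\eqref{M:abc} of Theorem~\ref{T:main}
and completes its proof.

\begin{Proposition} \label{P:abc}
  There are coprime positive integers $X + Y = Z$ such that
  \[ Z > \rad(XYZ)^{(2^{n-3}-1)/3} \,. \]
\end{Proposition}

\begin{proof}
  Let $t = A_{n-2}$ and $s^2 = -c$. The roots of~$f^{\circ 2}$ are $\pm\beta$ and~$\pm\beta'$,
  where $\beta^2 = s^2 + s$ and $\beta'^2 = s^2 - s$. We set
  \[ P = \gamma_\beta + \gamma_{-\beta} \,, \quad P' = \gamma_\beta - \gamma_{-\beta} \,, \quad
     Q = \gamma_{\beta'} + \gamma_{-\beta'} \,, \quad Q' = \gamma_{\beta'} - \gamma_{-\beta'} \,.
  \]
  Then $P^2 + P'^2 = Q^2 + Q'^2 = 4t$, $PP' = -2\beta$ and $QQ' = -2\beta'$. It follows that
  \begin{gather}
    P^4 - 4 t P^2 + 4 \beta^2 = 0 \,, \qquad Q^4 - 4 t Q^2 + 4 \beta'^2 = 0 \,, \label{E:quartic} \\
    (P^2 - Q^2)(P^2 - Q'^2) = -8s \,, \qquad (P Q P' Q')^2 = 16 c (c + 1) \,. \label{E:units}
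  \end{gather}
  The Galois group permutes $P$ and~$Q$. So
  \[ \lambda = \Bigl(\frac{P - Q}{P + Q}\Bigr)^2 \qquad\text{and}\qquad
     1 - \lambda = \frac{4PQ}{(P+Q)^2}
  \]
  are rational numbers; they are defined and nonzero by~\eqref{E:units}.
  Write $\lambda = \lambda_1/\lambda_2$ in lowest terms, and let $X, Y, Z$ be the numbers
  $|\lambda_1|$, $|\lambda_2|$, $|\lambda_2 - \lambda_1|$, ordered so that $X + Y = Z$.

  We first bound the radical. Let $p \nmid b$ be a prime (so $p$ is odd) and let $e = v_p(c) \ge 0$.
  The four square roots, and hence $P, P', Q, Q'$, have valuation at least~$e/8$.
  By~\eqref{E:units}, the product of the four numbers $P \pm Q$ and $P \pm Q'$ has valuation~$e/2$,
  so each of them has valuation exactly~$e/8$. Thus $\lambda$ is a $p$-adic unit, and
  \[ 2 v_p(1 - \lambda) = 2 v_p(PQ) - \tfrac{e}{2}
                        = v_p(c+1) + \tfrac{e}{2} - 2 v_p(P'Q') \le v_p(a + b) \,.
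  \]
  So $p \mid XYZ$ implies that $p^2 \mid a + b$. Since $2^{n+1} \mid b$ and $n \ge 7$, we obtain
  \begin{equation} \label{E:rad}
    \rad(XYZ) \le \rad(b) \sqrt{|a + b|} \le 2^{-n} H \sqrt{2H} \le \tfrac{1}{32} (H/2)^{3/2} \,.
  \end{equation}

  Next we bound $Z$ from below. Put $\Delta = P^2 Q^2 (P^2 - Q^2) \neq 0$.
  Taking linear combinations of the two equations~\eqref{E:quartic}, we get
  $\Delta = 4 (\beta'^2 P^2 - \beta^2 Q^2)$ and $t \Delta = \beta'^2 P^4 - \beta^2 Q^4$. Hence
  \[ t^2 = \frac{s \bigl((s-1) P^4 - (s+1) Q^4\bigr)^2}%
                {4 P^2 Q^2 (P^2 - Q^2) \bigl((s-1) P^2 - (s+1) Q^2\bigr)} \,,
  \]
  with nonzero denominator. Numerator and denominator are homogeneous of degree~$8$ in $(P,Q)$
  and have degree at most~$3$ in~$s$. In each of them, the absolute values of the integer
  coefficients add up to at most~$32$. We have $H(s) = H^{1/2}$. For a suitable choice of square roots,
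  $(P : Q) = (\sqrt{\lambda_2} + \sqrt{\lambda_1} : \sqrt{\lambda_2} - \sqrt{\lambda_1})$,
  so $H(P : Q) \le 2\sqrt{Z}$. With $M = 2^{n-2}$, Lemma~\ref{L:height} now gives
  \[ (H/2)^M \le H(t^2) \le 32\,H(s)^3\,H(P : Q)^8 \le 2^{13} H^{3/2} Z^4 \le 2^{15} (H/2)^2 Z^4 \,. \]
  Together with~\eqref{E:rad} and $M \ge 32$, this shows that
  \[ Z^4 \ge 2^{-15} \bigl(32 \rad(XYZ)\bigr)^{2(M-2)/3} > \rad(XYZ)^{2(M-2)/3} \,. \]
  The claim follows, since $(M-2)/6 = (2^{n-3} - 1)/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
  Statements \eqref{C:1} and~\eqref{C:2} follow from parts \eqref{M:prime}--\eqref{M:den}
  of Theorem~\ref{T:main}; note that $w > 1$ implies $|a| \ge 127^{128} > 10^{269}$.

  As a polynomial in~$c$, $A_n$ is monic of degree~$2^{n-1}$ with derivative $\equiv 1 \bmod 2$,
  so it is squarefree. For $n \ge 7$, the curve $y^2 = A_n(c)$ therefore has genus at least~$2$
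  and only finitely many rational points, by Faltings' theorem~\cite{Faltings}. So each~$n$ occurs
  in only finitely many exceptional pairs. The finiteness statements in \eqref{C:3} and~\eqref{C:4}
  follow, since $n$ is bounded by parts \eqref{M:runge} and~\eqref{M:abc} of the theorem, respectively.
  The exponent $(2^{n-3}-1)/3$ is at least~$5$ for $n \ge 7$. Under GRH, Theorem~\ref{T:stoll}
  excludes $n = 7$, so $n \ge 11$ and the exponent is at least~$85$. This proves~\eqref{C:4}.

  It remains to count the exceptional pairs with $H \le T$, where we can assume that $T \ge 3$.
  Given $\eps > 0$, we may discard the finitely many pairs with $q := 2^{n-1} - 1 \le 4/\eps$.
  Since $\omega(b) \le \log_2 T$, part~\eqref{M:runge} of the theorem
  gives $q \le (\log T)^{O(1)}$. For each~$n$, there are at most $2T^{1/q}$ possibilities
  for~$a$, by part~\eqref{M:num}. Fix $n$ and~$a$, and regard $N_{n-1}$ as a polynomial $N_{n-1}(b)$
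  in~$b$; its degree is $(q-1)/2$. By Lemma~\ref{L:ternary} with $\ell = n$, we have $b = \delta b_1 b_2$
  for an integral point $(b_1, b_2) \in [-T,T]^2$ on one of the two curves
  \[ 4 x^q - y^q = \pm 4 \sqrt{|a|}\, N_{n-1}(\delta x y) \,. \]
  The right hand side has degree $q - 1$, and $4x^q - y^q$ is irreducible over~$\Q$, as $q$ is odd.
  So these are integral curves of degree~$q$ over~$\Q$. By~\cite[Theorem~3]{CCDN}, such a curve
  has $O\bigl(q^3 T^{1/q} (\log T + q)\bigr)$ integral points in $[-T,T]^2$, with an absolute
  implied constant. Summing over $a$ and~$n$ gives at most $T^{\eps/2} (\log T)^{O(1)}$ pairs.
\end{proof}

\begin{Remark} \label{R:open}
  When $n$ is prime, the exponent of~$z$ in Lemma~\ref{L:ternary} is~$1$, and
  Theorem~\ref{T:fermat} does not apply. We have not been able to exclude unconditionally
  the pairs that satisfy all conditions of Theorem~\ref{T:main}.
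  In particular, for the parameters $c = \pm w^{128}/b$ with $256 \mid b$, the step from
  $f_c^{\circ 6}$ to~$f_c^{\circ 7}$ still depends in general on GRH or on the $abc$ inequality
  with exponent~$5$.
\end{Remark}

%=============================================================================

\end{document}
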